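# Validity of the integrable nonlocal asymptotic reductions of complex Klein-Gordon, KdV and water wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ablowitz and Musslimani formally derived the AKNS system, and with it the nonlocal nonlinear Schrödinger equations, from complex solutions of the cubic Klein-Gordon, Korteweg-de Vries and deep water wave equations. All three reductions are proved here, with error bounds, on any compact time interval on which the AKNS solution is regular. For the first two equations the estimates hold in Sobolev spaces. For water waves they hold for analytic data, and the loss of analyticity is bounded by the accumulated complex Stokes drift. Exact solutions show that the water wave theorem is false in every Sobolev space.

## 1. Introduction

The AKNS system [1]

$$iq_t=q_{xx}-2q^2r,\qquad -ir_t=r_{xx}-2r^2q \tag{1}$$

reduces to the classical nonlinear Schrödinger (NLS) equation when $r=\sigma q^*$, $\sigma=\pm1$. Ablowitz and Musslimani [2,3] found three further reductions,

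$$r(x,t)=\sigma q^*(-x,t),\qquad r(x,t)=\sigma q(-x,-t),\qquad r(x,t)=\sigma q(x,-t). \tag{2}$$

They give the $PT$ symmetric, reverse space-time and reverse time NLS equations.

In [4] the same authors studied complex wave packets

$$\Psi=\epsilon\big(A(X,\tau)e^{i\theta}+B(X,\tau)e^{-i\theta}\big),\qquad \theta=kx-\omega t,\quad X=\epsilon(x-\omega't),\quad \tau=\epsilon^2t, \tag{3}$$

in which $B$ need not equal $A^*$. For the Klein-Gordon, Korteweg-de Vries (KdV) and deep water equations, multiple scale expansions led them to

$$iA_\tau+\tfrac12\omega''A_{XX}+\nu A^2B=0,\qquad -iB_\tau+\tfrac12\omega''B_{XX}+\nu B^2A=0. \tag{4}$$

This becomes (1) on setting $A=a\,q(X,-\omega''\tau/2)$ and $B=b\,r(X,-\omega''\tau/2)$ with $ab=-\omega''/\nu$. The derivation is formal. It does not show that any solution stays near (3), or even exists, for times of order $\epsilon^{-2}$.

For real waves, $B=A^*$, this question has been answered. See [5,6] and recently [7] for Klein-Gordon type equations, [8] for KdV, [9,10] for deep water and [11] for finite depth. The water wave proofs use energy estimates that need a real transport velocity. Complex transport is a known source of ill-posedness [12,13]. The analytic Cauchy theory of [14] treats real waves of size $\epsilon$ for times of order $\epsilon^{-1}$. I know of no validity theorem for complex water waves.

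This paper justifies (4) for all three equations, with no relation imposed between $A$ and $B$. The Klein-Gordon and KdV cases are short and use known tools. The main results concern water waves. Theorem 3 gives an $O(\epsilon^2)$ error on the whole interval $[0,T/\epsilon^2]$ for analytic data, and Theorem 4 shows that analyticity cannot be replaced by Sobolev regularity.

Throughout, $k>0$ and $T>0$ are fixed, and $K$ denotes constants independent of $\epsilon$.

## 2. Nonlinear Klein-Gordon reductions

Consider complex solutions of

$$\phi_{tt}-\phi_{xx}+\phi-\sigma\phi^3=0, \tag{5}$$

for which $\omega=\sqrt{1+k^2}$ and $\nu=3\sigma/(2\omega)$.

**Theorem 1.** *Let $(A,B)\in C([0,T];H^6)$ solve (4), and let $K_0>0$. For small $\epsilon$, every solution of (5) with $\|(\phi-\Psi,\phi_t-\Psi_t)\|_{H^1\times L^2}\le K_0\epsilon^{3/2}$ at $t=0$ exists on $[0,T/\epsilon^2]$. It obeys the same bound there, with $K$ in place of $K_0$.*

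*Proof.* The argument of [6] carries over. Put

$$\Phi=\Psi-\tfrac{\sigma}{8}\epsilon^3(A^3e^{3i\theta}+B^3e^{-3i\theta}).$$

Substitute $\Phi$ in (5). The terms of order $\epsilon^3$ cancel, by (4) and the identity $1+9k^2-9\omega^2=-8$. Functions of $X$ have $L^2(dx)$ norm $O(\epsilon^{-1/2})$, so the residual is $O(\epsilon^{7/2})$ in $L^2$.

Let $R=\phi-\Phi$ and $y=\|(R,R_t)\|_{H^1\times L^2}$. Since $\|\Phi\|_\infty\le K\epsilon$, the linear energy estimate gives $y'\le K\epsilon^2y+K\epsilon^{7/2}$ while $y\le\epsilon$. Gronwall's inequality and local existence complete the proof. ∎

## 3. Korteweg-de Vries reductions

For

$$u_t+6uu_x+u_{xxx}=0 \tag{6}$$

we have $\omega=-k^3$ and $\nu=6/k$. As in [8], the quadratic term is removed by the Miura map: $u=v_x-v^2$ solves (6) whenever $v_t+v_{xxx}=2(v^3)_x$. Put $a=A/(ik)$ and $b=-B/(ik)$.

**Theorem 2.** *Let $(A,B)\in C([0,T];H^6)$ solve (4). Suppose that $v_0$ lies within $K_0\epsilon^{3/2}$ of $\epsilon(ae^{i\theta}+be^{-i\theta})|_{t=0}$ in $H^2$. For small $\epsilon$, equation (6) has a solution on $[0,T/\epsilon^2]$ with data $v_0'-v_0^2$, and $\|u-\Psi\|_{H^1}\le K\epsilon^{3/2}$.*

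*Proof.* Let

$$\Phi=\epsilon(ae^{i\theta}+be^{-i\theta})-\frac{\epsilon^3}{4k^2}(a^3e^{3i\theta}+b^3e^{-3i\theta}).$$

In the equation for $v$, the third harmonics cancel at order $\epsilon^3$. The first harmonic gives $a_\tau+3ika_{XX}=6ika^2b$, which is the first equation of (4), and similarly for $b$. So the residual is $O(\epsilon^{7/2})$ in $H^2$.

We use two linear estimates of Kenig, Ponce and Vega [15], valid for complex $g$:

$$\|\partial_xe^{-t\partial_x^3}g\|_{L^\infty_xL^2_t}\le K\|g\|_{L^2},\qquad \|e^{-t\partial_x^3}g\|_{L^4_xL^\infty_t}\le K\|g\|_{H^{1/4}}.$$

On an interval $I$ starting at $t_0$, let $\|v\|_I=\|v(t_0)\|_{H^2}+\|v_t+v_{xxx}\|_{L^1(I;H^2)}$. By Duhamel's formula this norm controls:

- $v$ in $L^\infty_tH^2$;
- $v_x,v_{xx},v_{xxx}$ in $L^\infty_xL^2_t$;
- $v,v_x$ in $L^4_xL^\infty_t$.

In each term of $\partial_x^j(v_1v_2v_3)$, $1\le j\le3$, one factor carries between one and three derivatives and the others carry at most one. Hölder's inequality therefore gives

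$$\|(v_1v_2v_3)_x\|_{L^1(I;H^2)}\le K|I|^{1/2}\|v_1\|_I\|v_2\|_I\|v_3\|_I .$$

Also $\|\Phi\|_I\le K\epsilon^{1/2}$ for every $I\subset[0,T/\epsilon^2]$. Take $|I|=\delta\epsilon^{-2}$, with $\delta$ small and independent of $\epsilon$. The Duhamel map for $R=v-\Phi$ is then a contraction on a ball of radius $O(\epsilon^{3/2})$, and

$$\|R\|_I\le2\|R(t_0)\|_{H^2}+K\epsilon^{3/2}.$$

Finitely many such intervals cover $[0,T/\epsilon^2]$. Finally, $v_x-\Psi$ and $v^2$ are both $O(\epsilon^{3/2})$ in $H^1$. ∎

## 4. Water wave reductions

### 4.1. Setting and main theorem

With gravity scaled to one, the boundary conditions on $z=\eta(x,t)$ are

$$\eta_t+\eta_x\phi_x=\phi_z,\qquad \phi_t+\tfrac12(\phi_x^2+\phi_z^2)+\eta=0. \tag{7}$$

Here $\omega=\sqrt k$ and $\nu=-2k^2\omega$.

Write $g(x)=\int\hat g(\kappa)e^{i\kappa x}d\kappa$ and $D=-i\partial_x$. Let $P_\pm$ be the projections on positive and negative frequencies. The space $W^s_\rho$ has norm

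$$\|g\|_{s,\rho}=\int(1+|\kappa|)^se^{\rho|\kappa|}|\hat g(\kappa)|\,d\kappa ,$$

and is a Banach algebra for $s,\rho\ge0$. The index $\rho$ is omitted when it is zero.

A harmonic potential whose gradient decays at depth has the form

$$\phi=f_-(x+iz,t)+f_+(x-iz,t),\qquad f=\phi|_{z=0},\quad f_\pm=P_\pm f,$$

up to a function of $t$. By a *complex water wave* we mean a pair $(\eta,f)$ for which this $\phi$ is holomorphic near the surface and (7) holds. This is so, in particular, when $\eta$ and $|D|^{-1/2}f_x$ are small in $W^0_\rho$ and satisfy (7), and then the Taylor expansion about $z=0$ used in [4] converges.

Let $A^\flat,B^\flat$ be obtained from $A,B$ by deleting the frequencies of modulus above $k/(10\epsilon)$. Let $\Psi^\flat$ be the corresponding packet (3). If $A,B\in W^3$, then $\|\Psi-\Psi^\flat\|_0\le K\epsilon^4$. Put

$$\mathcal E_\rho(t)=\|\eta-\Psi^\flat\|_{0,\rho}+\big\||D|^{-1/2}f_x-\Psi^\flat\big\|_{0,\rho}.$$

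**Theorem 3.** *Let $(A,B)\in C([0,T];W^3)$ solve (4). Let $K_0>0$, $\rho_1>0$ and*

$$\rho_0>\rho_1+\rho_*,\qquad \rho_*=4k\omega\int_0^T\|AB\|_0\,d\tau. \tag{8}$$

*For small $\epsilon$, all complex data with $\mathcal E_{\rho_0}(0)\le K_0\epsilon^2$ generate a complex water wave on $[0,T/\epsilon^2]$ with $\mathcal E_{\rho_1}(t)\le K\epsilon^2$. It is unique among solutions obeying such a bound. In particular*

$$\sup_{x\in\mathbb R,\ 0\le t\le T/\epsilon^2}\big(|\eta-\Psi|+|\eta_x-\Psi_x|\big)\le K\epsilon^2 .$$

There is no smallness condition on $A$, $B$ or $T$, and $A,B$ need not be analytic. The quantity $4k\omega\epsilon^2AB$ is the Stokes drift, which is now complex.

A direct Cauchy-Kovalevskaya argument would not reach the time $T/\epsilon^2$. Even with a cubic nonlinearity, it loses radius at a rate of order $\|\Psi^\flat\|_{0,\rho}^2\sim\epsilon^2e^{2k\rho}$, and this exhausts any initial radius in a bounded slow time. We avoid this by finding variables in which the only cubic term that loses a full derivative is transport by the drift. The drift has frequency $O(\epsilon)$, so its norm is essentially independent of $\rho$.

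### 4.2. A stability estimate

Call a map between products of spaces $W^s$ *admissible* if it is analytic near $0$ and its homogeneous terms $F_n$ are $n$-linear Fourier multipliers. Sums, products and compositions of admissible maps are admissible. So are the maps obtained from them by the inverse and implicit function theorems.

**Lemma 1.** *An admissible map remains analytic, with the same bounds, when all spaces are given the weight $e^{\rho|\kappa|}$. If it maps $W^s$ to $W^{s-a}$, $0\le a\le1$, then*

$$\|F_n(v_1,\dots,v_n)\|_{s,\rho}\le K^n\sum_j\|v_j\|_{s+a,\rho}\prod_{l\ne j}\|v_l\|_{s,\rho}.$$

*Proof.* Testing on approximate point masses shows that the norm of a multilinear multiplier on weighted $L^1$ spaces is the essential supremum of its weighted symbol. By analyticity these suprema are at most $K^n$. For $\kappa=\sum\kappa_j$ we have $e^{\rho|\kappa|}\le\prod e^{\rho|\kappa_j|}$ and $(1+|\kappa|)^a\le\sum(1+|\kappa_j|)^a$. Both claims follow. ∎

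Let $\Omega(\kappa)=\operatorname{sgn}(\kappa)|\kappa|^{1/2}$ and $L=\operatorname{diag}(\Omega(D),-\Omega(D))$. Fix $s=5/2$ and consider

$$v_t+iLv=N(v),\qquad N=N_3+N_4+\cdots\ \text{ admissible from } W^s \text{ to } W^{s-1}. \tag{9}$$

The norm of a vector is the sum of the norms of its components. The next lemma uses a decreasing analytic weight, a standard device in modulation theory (cf. [11]).

**Lemma 2.** *Let $\Phi$ have spectrum in a fixed compact set. Suppose that on $[0,T/\epsilon^2]$*

$$\|\Phi\|_s\le K\epsilon,\qquad \|\Phi_t+iL\Phi-N(\Phi)\|_{s,\rho_0}\le K\epsilon^4.$$

*Suppose also that, for some continuous $\mu\ge0$ and all $0\le\rho\le\rho_0$,*

$$\|N_3'(\Phi)R\|_{s,\rho}\le\epsilon^2\big(\mu(\epsilon^2t)+K\epsilon\big)\|R_x\|_{s,\rho}+K\epsilon^2\|R\|_{s+1/2,\rho}. \tag{10}$$

*Let $\rho_1>0$ and $\rho_0-\rho_1>\int_0^T\mu$. For small $\epsilon$, data within $O(\epsilon^2)$ of $\Phi(0)$ in $W^s_{\rho_0}$ generate a unique solution of (9) that stays within $O(\epsilon^2)$ of $\Phi$ in $W^s_{\rho_1}$ on $[0,T/\epsilon^2]$.*

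*Proof.* Define $\delta>0$ by $3\delta T=\rho_0-\rho_1-\int_0^T\mu$. Put $\rho(t)=\rho_0-\int_0^{\epsilon^2t}(\mu+3\delta)\,d\tau$ and $\|\cdot\|=\|\cdot\|_{s,\rho(t)}$.

Let $M(R)=N(\Phi+R)-N(\Phi)$. Suppose $\|R_1\|,\|R_2\|\le\epsilon^{3/2}$, and put $Z=R_1-R_2$. For $R$ on the segment joining $R_1$ and $R_2$, Lemma 1 gives

$$\|N'(\Phi+R)Z-N_3'(\Phi)Z\|\le K\epsilon^{5/2}(\|Z_x\|+\|Z\|)+K\epsilon\|R_x\|\,\|Z\|.$$

Combine this with (10), and interpolate the $W^{s+1/2}$ norm. For some $\lambda_0>0$ and small $\epsilon$,

$$\|M(R_1)-M(R_2)\|\le\epsilon^2\big((\mu+2\delta)\|Z_x\|+\lambda_0\|Z\|\big)+K\epsilon\big(\|R_{1x}\|+\|R_{2x}\|\big)\|Z\|. \tag{11}$$

Choose $\vartheta<1$ with $\mu+2\delta\le\vartheta(\mu+3\delta)$, and put $\lambda=\lambda_0/\vartheta$. Define

$$J_\infty(R)=\sup_te^{-\lambda\epsilon^2t}\|R\|,\qquad J_1(R)=\epsilon^2\int_0^{T/\epsilon^2}e^{-\lambda\epsilon^2t}\big((\mu+3\delta)\|R_x\|+\lambda\|R\|\big)dt .$$

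Suppose $R_t+iLR=g$. Differentiating $e^{\rho(t)|\kappa|-\lambda\epsilon^2t}|\hat R_j|$ in $t$ and integrating shows that

$$J_\infty(R),\ J_1(R)\le\|R(0)\|+\int e^{-\lambda\epsilon^2t}\|g\|\,dt .$$

By (11),

$$\int e^{-\lambda\epsilon^2t}\|M(R_1)-M(R_2)\|\,dt\le\vartheta J_1(Z)+K\epsilon^{-1}\big(J_1(R_1)+J_1(R_2)\big)J_\infty(Z).$$

Fix $\gamma>0$ with $(1+\gamma)\vartheta<1$, and use the norm $J_1+\gamma J_\infty$. On a ball of radius $K_1\epsilon^2$, the last term above is $O(\epsilon)J_\infty(Z)$. The Duhamel map for $R=v-\Phi$ therefore has Lipschitz constant at most $(1+\gamma)\vartheta$ when $\epsilon$ is small. It sends $0$ to an element of norm $O(\epsilon^2)$, so it preserves the ball if $K_1$ is large. This proves existence.

Two solutions of the stated kind are $O(\epsilon)$ in $W^{s+1}_{\rho_1/2}$. By Lemma 1, their difference $Z$ is forced by a term of norm at most $K\epsilon^2(\|Z_x\|+\|Z\|)$ at every radius up to $\rho_1/2$. Let the radius decrease from $\rho_1/2$ at the rate $K\epsilon^2$. Gronwall's inequality gives $Z=0$ on an interval of fixed length, and the argument can be repeated. ∎

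### 4.3. Coordinates on the free surface

Parametrize the surface by $\alpha\in\mathbb R$ so that

$$\zeta=x+iz=\alpha+\xi,\qquad \tilde\zeta=x-iz=\alpha+\tilde\xi,\qquad P_-\xi=0,\quad P_+\tilde\xi=0 .$$

For a real wave, the tilde is complex conjugation and $\zeta$ maps the upper half plane conformally onto the *air* region. This is a variant of Wu's coordinates [16], which were used in [9].

For a complex wave, the tilded quantities are independent unknowns. Each formula below comes with its *mirror image*, obtained by exchanging tilded with untilded quantities, $i$ with $-i$, $P_+$ with $P_-$, and $A$ with $B$.

Taylor's series gives

$$\|g(\cdot+p)-g\|_{0,\rho}\le\|p\|_{0,\rho}\,\|g'\|_{0,\rho+\|p\|_{0,\rho}}. \tag{12}$$

So maps $\alpha+p$ with $p=O(\epsilon)$ can be composed, and inverted by contraction, with an arbitrarily small fixed loss of radius. Given $\eta$, the parametrization is found by solving $h=\eta(\alpha+i(P_+-P_-)h)$ and setting $\xi=2iP_+h$.

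**Lemma 3.** *For $\xi$ of positive spectrum and small in $W^1$, there is an operator $\Gamma=\sum_{n\ge1}\Gamma_n$ with the following properties.*

*(a) $\Gamma_n$ is a multiplier of degree $n$ in $\xi$, $\Gamma=P_+\Gamma P_-$, and*

$$\|\Gamma_ng\|_0\le\|\xi\|_1^n\|g\|_0,\qquad \|\Gamma_ng\|_r\le n^r\|\xi\|_r\|\xi\|_1^{n-1}\|g\|_1\quad(r\ge0).$$

*(b) With $\Pi=P_+-\Gamma$, we have $\Pi(F\circ\zeta)=(P_+F)\circ\zeta$ for $F\in W^0_\rho$, $\rho>\|\xi\|_0$.*

*Proof.* By density, we may take $\hat\xi$ and $\hat F$ smooth with compact support away from $0$. Suppose first that $F$ has negative spectrum, and put $g=F\circ\zeta$.

For $\operatorname{Im}\alpha>0$, the point $\zeta(\alpha)$ lies above the curve $\zeta(\mathbb R)$. Cauchy's theorem gives $\int g(\beta)\zeta'(\beta)(\zeta(\beta)-\zeta(\alpha))^{-1}d\beta=0$. Subtract this from the Cauchy integral for $P_+g$ and integrate by parts:

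$$P_+g(\alpha)=\frac1{2\pi i}\int g'(\beta)\log\Big(1+\int_0^1\xi'(\beta+y(\alpha-\beta))\,dy\Big)d\beta=:\Gamma g(\alpha).$$

This is a Grunsky operator. Expand the logarithm, and give the copies of $\xi$ the frequencies $k_j>0$ and $g$ the frequency $-l$. The symbol of $\Gamma_n$ is

$$\frac{(-1)^n}{n}\,l\,p(l)\prod_{j=1}^n(ik_j), \tag{13}$$

where $p$ is the probability density of $\sum k_jy_j$ for $y$ uniform in $[0,1]^n$. This density is supported in $0\le l\le\sum k_j$ and is at most $1/\max k_j$. The output frequency $\sum k_j-l$ lies between $0$ and $n\max k_j$. This gives (a).

We have shown that $\Pi(F\circ\zeta)=0$ for negative spectrum. If $F$ has positive spectrum, then so does $F\circ\zeta$, and $\Pi$ leaves it unchanged. This gives (b). ∎

For $g_1$ of positive and $g_2$ of negative spectrum, write

$$G(g_1,g_2)=P_+(g_1\partial_\alpha g_2),\qquad\text{so that}\qquad\|G(g_1,g_2)\|_r\le\|g_1\|_r\|g_2\|_1. \tag{14}$$

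By (13), $\Gamma_1g=G(\xi,P_-g)$. The symbol of $\Gamma_2$ is

$$-\tfrac12\,l\min(l,k_1,k_2,k_1+k_2-l),\qquad 0<l<k_1+k_2. \tag{15}$$

On the surface, put $u=\phi_x+i\phi_z=2f_+'\circ\tilde\zeta$ and $\tilde u=2f_-'\circ\zeta$. By Lemma 3, $\tilde u$ has this form exactly when $\Pi\tilde u=0$. Hence, with $w=P_+u$ and $V=P_+(u+\tilde u)$,

$$u=w+\tilde\Gamma w,\qquad V=w+\Gamma\tilde w. \tag{16}$$

The kinematic condition says that the fluid velocity and the velocity of the parametrization differ by a tangent vector. That is, for some function $b$,

$$\mathcal D\zeta=u,\qquad \mathcal D=\partial_t+b\,\partial_\alpha. \tag{17}$$

Then $\mathcal D\nabla\phi=\nabla\big(\phi_t+\frac12(\phi_x^2+\phi_z^2)\big)$. So the $\alpha$-derivative of Bernoulli's condition reads $x_\alpha\mathcal D\phi_x+z_\alpha(\mathcal D\phi_z+1)=0$. Equivalently, for some function $c$,

$$\mathcal Du=i\xi_\alpha+ic\,\zeta_\alpha. \tag{18}$$

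The functions $b,c$ are their own mirror images. By holomorphy, (7) holds on the complex curve $x(\mathbb R)$ if and only if it holds on $\mathbb R$. Thus (17) and (18) are equivalent to (7), after a function of $t$ is added to $\phi$.

By (17), $\mathcal D\tilde u=2f_{-,t}'\circ\zeta+u\tilde u_\alpha/\zeta_\alpha$, and $\Pi$ annihilates the first term. Apply $P_+$ to the mirror image of (17), and $\Pi$ to that of (18). This gives

$$P_+b=\Gamma\tilde w-P_+(b\tilde\xi_\alpha),\qquad \Pi(c\tilde\zeta_\alpha+\tilde\xi_\alpha)=i\,\Pi(u\tilde u_\alpha/\zeta_\alpha). \tag{19}$$

Next apply $P_+$ to (17), and to the sum of (18) and its mirror image:

$$\begin{aligned}\xi_t&=V+E,& E&=-2\Gamma\tilde w-P_+\big(b(\xi-\tilde\xi)_\alpha\big),\\ V_t&=i\xi_\alpha+H,& H&=P_+\big(-b(V+\tilde V)_\alpha+ic(\xi-\tilde\xi)_\alpha\big).\end{aligned} \tag{20}$$

Let $\mathcal Z=W^{5/2}\times W^2$ and $\mathcal Z'=W^{3/2}\times W^1$ be spaces for $(\xi,V)$, with the mirror components understood. For small $(\xi,V)\in\mathcal Z$, equations (16) and (19) and their mirror images are solved by Neumann series. By Lemma 3(a), the solutions are admissible maps with values $u\in W^2$, $b\in W^{3/2}$ and $c\in W^1$. Likewise $u$ is admissible from $\mathcal Z'$ to $W^1$. So (20) is a closed system, and its right side is admissible from $\mathcal Z$ to $\mathcal Z'$.

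Conversely, a small analytic solution of (20) gives a water wave. Both projections of (17) hold by construction. Let $e=\mathcal Du-i\xi_\alpha-ic\zeta_\alpha$. Equation (20) gives $e+\tilde e=0$, and (19) gives $\Pi\tilde e=0=\tilde\Pi e$. Hence $e=(\Gamma+\tilde\Gamma)e$, and $e=0$ by Lemma 3(a). This argument is pointwise in time. So (17) and (18) also hold when $\partial_t$ is read as the derivative along the vector field (20).

### 4.4. Removal of the quadratic terms

Numerical subscripts on $b,c,E,H$ denote homogeneous parts. The series for $b,c,E$ start at degree two, and the series for $H$ starts at degree three. From (16), (19) and (20),

$$\begin{aligned}P_+b_2&=G(\xi,\tilde V),\qquad P_+c_2=G(\xi,\tilde\xi_\alpha)+iG(V,\tilde V),\qquad E_2=-2G(\xi,\tilde V),\\ E_3&=-2\Gamma_2\tilde V+2G\big(\xi,\tilde G(\tilde\xi,V)\big)-P_+\big(b_2(\xi-\tilde\xi)_\alpha\big),\\ H_3&=P_+\big(-b_2(V+\tilde V)_\alpha+ic_2(\xi-\tilde\xi)_\alpha\big).\end{aligned} \tag{21}$$

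Low frequencies are handled through the surface potential $\psi=f_-\circ\zeta+f_+\circ\tilde\zeta$. Put

$$S=2P_+\psi_\alpha=P_+(\tilde u\zeta_\alpha+u\tilde\zeta_\alpha).$$

We have $(\tilde u\zeta_\alpha)_t+(b\tilde u\zeta_\alpha)_\alpha=\zeta_\alpha\mathcal D\tilde u+\tilde uu_\alpha$. Adding the mirror image and using (18) gives

$$S_t=\partial_\alpha\Big(i\xi+P_+\big(u\tilde u-b(\tilde u\zeta_\alpha+u\tilde\zeta_\alpha)\big)\Big). \tag{22}$$

Let $\Lambda$ be the projection on $|\kappa|\le k/2$. Define

$$\begin{aligned}\chi&=\xi+G(\xi,\tilde\xi),\\ Y&=(1-\Lambda)\big[V+G(V,\tilde\xi)-G(\xi,\tilde V)\big]+\Lambda\big[S-\partial_\alpha P_+(\xi\tilde V)\big].\end{aligned} \tag{23}$$

The function $\chi$ is a quadratic truncation of the unknown in [16]. The two brackets in (23) agree up to cubic terms. By (14), the map $(\xi,V)\mapsto(\chi,Y)$ is admissible on both $\mathcal Z$ and $\mathcal Z'$. Its linear part is the identity, so it has an admissible inverse.

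Differentiate (23) along (20). The quadratic terms in $\chi_t-Y$ are $E_2+2G(\xi,\tilde V)=0$. Those in $Y_t$ are

$$G(i\xi_\alpha,\tilde\xi)+iG(\xi,\tilde\xi_\alpha)=i\partial_\alpha G(\xi,\tilde\xi).$$

Therefore

$$\chi_t=Y+\mathcal A,\qquad Y_t=i\chi_\alpha+\mathcal B, \tag{24}$$

where $(\mathcal A,\mathcal B)$ is admissible from $\mathcal Z$ to $\mathcal Z'$ and starts at degree three. On frequencies above $k/2$, the cubic parts are

$$\mathcal A_3=E_3+G(E_2,\tilde\xi)+G(\xi,\tilde E_2),\qquad \mathcal B_3=H_3+G(V,\tilde E_2)-G(E_2,\tilde V), \tag{25}$$

with $(\xi,V)$ replaced by $(\chi,Y)$. On the remaining frequencies, (22) gives

$$\Lambda\mathcal B=\partial_\alpha\Lambda P_+\big(u\tilde u-V\tilde V-b(\tilde u\zeta_\alpha+u\tilde\zeta_\alpha)-E\tilde V-\xi\tilde H\big). \tag{26}$$

Now define $v=(v_1,v_2)$ by

$$P_+v_{1,2}=\frac1{4i}\big(\chi\pm i|D|^{-1/2}Y\big),$$

with $P_-v_{1,2}$ the mirror images. The derivative in (26) absorbs the singularity of $|D|^{-1/2}$. So (24) takes the form (9), with $\alpha$ as the space variable.

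We also need the relation between $v$ and the original unknowns. Suppose that either $v$ or $(\eta,|D|^{-1/2}f_x)$ is $O(\epsilon)$ in an analytic norm. Then the other is defined, and with an arbitrarily small fixed loss of radius

$$v_{1,2}=\tfrac12\big(\eta\pm|D|^{-1/2}f_x\big)+O(\epsilon^2). \tag{27}$$

Indeed, (12), (16) and (23) show in either direction that $\chi-2iP_+\eta$, $Y-2P_+f_x$ and $\psi-f$ are $O(\epsilon^2)$. At low frequency,

$$\Lambda(Y-2P_+f_x)=\partial_\alpha\Lambda P_+\big(2(\psi-f)-\xi\tilde V\big),$$

and this is still $O(\epsilon^2)$ after $|D|^{-1/2}$ is applied. All these changes of variables are analytic, so they preserve differentiability in time.

### 4.5. The amplitude equations and the proof of Theorem 3

Evaluate the cubic terms on $v=(\Psi^\flat,0)$. Then

$$\chi=2i\epsilon A^\flat e^{i\theta},\qquad Y=-i\omega\chi+O(\epsilon^2),\qquad m:=\chi\tilde\chi=4\epsilon^2A^\flat B^\flat .$$

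Replacing a derivative of $\chi$ by the factor $ik$ costs a factor $\epsilon$. So does differentiating $P_\pm m$. From (21),

$$b_2=k\omega\,m+O(\epsilon^3),\qquad P_+c_2=(-k^2+k\omega^2)P_+m+O(\epsilon^3)=O(\epsilon^3). \tag{28}$$

The symbol (15) is Lipschitz near $(k,k,k)$ and equals $-k^2/2$ there. Hence

$$-2\Gamma_2\tilde Y=ik^2\omega\,m\chi+O(\epsilon^4),$$

which cancels $-b_2\chi_\alpha$ in $E_3$.

Each $G$-term in $E_3$ and in (25) either differentiates a slow function or applies $P_+$ to negative frequencies. These terms are therefore $O(\epsilon^4)$. The terms $P_+(b_2\tilde\chi_\alpha)$ and $P_+(b_2\tilde Y_\alpha)$ vanish. The projection $\Lambda$ annihilates every cubic term, because such terms have spectrum within $3k/10$ of $\pm k$ or $\pm3k$. What remains is

$$\mathcal A_3=O(\epsilon^4),\qquad \mathcal B_3=-b_2Y_\alpha+O(\epsilon^4)=-k^3m\chi+O(\epsilon^4).$$

In the variables $v$, this reads

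$$P_+N_3(\Psi^\flat,0)=-2ik^2\omega\,\epsilon^3(A^\flat)^2B^\flat e^{i\theta}\,(1,-1)+O(\epsilon^4).$$

The first component is the nonlinear term of (4), with the value $\nu=-2k^2\omega$ given in [4]. The second component is nonresonant, and is removed by taking

$$\Phi=\Big(\Psi^\flat,\ -k^2\epsilon^3A^\flat B^\flat\big(A^\flat e^{i\theta}+B^\flat e^{-i\theta}\big)\Big).$$

Since $A,B\in W^3$, the Taylor remainder of $\Omega$ at $\pm k$ contributes $O(\epsilon^4)$ to the residual, and so does the truncation. The terms $N_n$ with $n\ge4$ contribute $O(\epsilon^4)$ by Lemma 1. The residual of $\Phi$ is therefore $O(\epsilon^4)$ in $W^s_{\rho_0}$.

It remains to check (10). By (14), on $\mathcal Z$ we have $b_2,E_2\in W^{5/2}$ and $c_2\in W^2$. Also

$$P_+(b_2\tilde\chi_\alpha)=G(P_+b_2,\tilde\chi),\qquad P_+(b_2\tilde Y_\alpha)=G(P_+b_2,\tilde Y).$$

It follows from (21), (25) and Lemma 3(a) that all cubic terms map $\mathcal Z$ into $W^2\times W^{3/2}$, except for the transport terms

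$$-P_+(b_2\chi_\alpha),\qquad -(1-\Lambda)P_+(b_2Y_\alpha).$$

By Lemma 1 with $a=1/2$, the other terms contribute at most $K\epsilon^2\|R\|_{s+1/2,\rho}$ to (10).

Now linearize the transport terms. If the variation falls on $b_2$, the derivative falls on $\Phi$, and the result is at most $K\epsilon^2\|R\|_{s,\rho}$.

Otherwise $R$ is transported by $\beta=b_2(\Phi)$, whose spectrum is bounded. Multiplication by $\beta$ preserves the sign of a large frequency $\kappa$. It changes the factors $|\kappa|^{\pm1/2}$ and $(1+|\kappa|)^s$ by a ratio $1+O(1/|\kappa|)$. So the contribution is at most

$$\|\beta\|_{0,\rho}\|R_\alpha\|_{s,\rho}+K\epsilon^2\|R\|_{s,\rho}.$$

Finally, $m$ is a function of the slow variable. Hence (28) gives, uniformly for $\rho\le\rho_0$,

$$\|\beta\|_{0,\rho}\le4k\omega\epsilon^2\|AB\|_0+K\epsilon^3 .$$

Thus (10) holds with $\mu=4k\omega\|AB\|_0$.

The inequality in (8) is strict, which leaves room for the losses of radius in (27). Apply (27) at $t=0$, then Lemma 2, and then (27) at time $t$. This proves Theorem 3. ∎

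### 4.6. Failure without analyticity

Waves with one-sided spectrum can be found exactly. Such spectral splittings are a familiar source of solvable interface models; see for example [17].

Let $f$ be entire with positive spectrum, and let $f_t=-i|D|^{1/2}f$. Put $h=-f_t$ and

$$\phi=f(x-iz,t),\qquad \eta=h(x-i\eta,t). \tag{29}$$

Then $\phi_x^2+\phi_z^2=0$, so Bernoulli's condition holds. Moreover $(\eta_t,\eta_x)=(h_t,h_\alpha)/(1+ih_\alpha)$, and hence

$$\eta_t+\eta_x\phi_x-\phi_z=\frac{h_t+if'}{1+ih_\alpha}=0 .$$

So (29) solves (7) as long as $1+ih_\alpha\ne0$ along the curve $\alpha=x-i\eta$.

**Theorem 4.** *Let $0<t_1\le1$. Let $\hat A_0\ge0$ be smooth, compactly supported and nonzero. Let $(A,0)$ solve (4) with $A(\cdot,0)=e^{i\omega t_1}A_0$. For each small $\epsilon$ there are complex water waves $(\eta^0,f^0)$ and $(\eta^j,f^j)$, for large $j$, with the following properties.*

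*(a) The data of $(\eta^0,f^0)$ satisfy the hypothesis of Theorem 3.*

*(b) The data of $(\eta^j,f^j)$ converge to those of $(\eta^0,f^0)$ in every $H^s$ as $j\to\infty$.*

*(c) $\sup_x|\eta^j_x(x,t)|=1/4$ at some time $t\le t_1$.*

Theorem 3 gives slopes of order $\epsilon$. So its hypothesis cannot be replaced by closeness in a Sobolev norm, however high the index and however small the distance.

*Proof.* Use (29) with

$$h^0(\alpha,t)=\epsilon\int\hat A_0(l)\,e^{i\kappa\alpha-i\sqrt\kappa\,(t-t_1)}dl,\qquad\kappa=k+\epsilon l .$$

Contraction gives $\eta^0=h^0+O(\epsilon^2)$. Also $|D|^{-1/2}f^0_x=h^0$, and $h^0=\Psi^\flat+O(\epsilon^2)$ at $t=0$. This proves (a).

Put $Q(y)=\epsilon\int\hat A_0(l)e^{\kappa y}dl$. The function $y-Q(y)$ is increasing on $[-1,1]$ and has a zero $y_*>0$ there. We have $\eta^0(0,t_1)=y_*$. In general $\operatorname{Re}\eta^0\le Q(\operatorname{Re}\eta^0)$, so $\operatorname{Re}\eta^0\le y_*$.

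Equality requires $\kappa\operatorname{Re}\alpha-\sqrt\kappa(t-t_1)\in2\pi\mathbb Z$ on an interval of $\kappa$, which forces $t=t_1$. Since $\eta^0$ decays in $x$, we can choose $d$ with

$$0\le\sup_x\operatorname{Re}\eta^0(x,0)<d<y_* .$$

Take a nonzero smooth $\hat g\ge0$ supported in $[-\frac12,\frac12]$. Then $g$ has no zeros in $|\alpha|\le1$. Define $(\eta^j,f^j)$ by (29) with $h=h^0+p$, where

$$p=e^{-jd}\int\hat g(\kappa)e^{i(j+\kappa)\alpha-i\sqrt{j+\kappa}\,t}d\kappa=e^{-jd+ij\alpha-i\sqrt j\,t}\,g_j(\alpha,t).$$

Here $g_j\to g$ and $\partial_\alpha g_j\to g'$, uniformly for $|\alpha|\le1$ and $0\le t\le1$.

At $t=0$, both $p$ and $p_\alpha$ are $O(e^{-\delta j}/(1+|\alpha|))$ in a uniform neighbourhood of the curve $\alpha=x-i\eta^0$, for some $\delta>0$. Contraction on a thin strip around the real $x$-axis gives a bound of the same form for $\eta^j-\eta^0$. Cauchy's estimates then give (b) for $\eta$. For $f$ it is immediate.

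The solution $\eta^j$ continues as long as $|\eta^j_x|\le1/4$. For large $|x|$ this follows by contraction, since $h$ and $h_\alpha$ decay on horizontal strips. For the remaining $x$, the slope bound keeps $\eta^j$ bounded, and $|1+ih_\alpha|=|1-i\eta^j_x|^{-1}\ge4/5$. So the implicit function theorem applies.

Suppose that $|\eta^j_x|\le1/4$ on $[0,t_1]$. Put $\alpha_j(t)=-i\eta^j(0,t)$ and $\alpha_0(t)=-i\eta^0(0,t)$. At $\alpha_j$ we have

$$|h_\alpha|=\frac{|\eta^j_x|}{|1-i\eta^j_x|}\le\frac13 .$$

While $|\alpha_j|\le1$, this gives $|p_\alpha|\le1$. Since $p_\alpha=(ij+O(1))p$, we get $|p(\alpha_j,t)|\le2/j$. Equation (29) then gives

$$|\alpha_j-\alpha_0|\le K\epsilon|\alpha_j-\alpha_0|+2/j,$$

so $|\alpha_j-\alpha_0|\le3/j$. By continuity, this holds up to $t_1$.

But $\alpha_0(t_1)=-iy_*$. Hence $|p(\alpha_j(t_1),t_1)|$ is bounded below by a fixed positive multiple of $e^{j(y_*-d)}$. For large $j$ this contradicts $|p|\le2/j$, and (c) follows. ∎

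### 4.7. The nonlocal equations

Take an $H^6$ solution of any of the three nonlocal NLS equations on a compact time interval. Through (2) it gives a solution of (1), and hence of (4). Since $H^6\subset W^3$, Theorems 1–3 show that it is the envelope of true complex solutions of (5), (6) and (7) over the whole corresponding interval.

This applies arbitrarily close to a singularity. For distinct $\lambda,\mu>0$, the $PT$ symmetric equation with $\sigma=-1$ has the solution [2]

$$q=\frac{(\lambda+\mu)\,e^{\lambda x-i\lambda^2t}}{1+e^{(\lambda+\mu)x+i(\mu^2-\lambda^2)t}},$$

which blows up at $x=0$ when $|t|=\pi/|\mu^2-\lambda^2|$. The band-limited data $\eta=|D|^{-1/2}f_x=\Psi^\flat$ satisfy the hypothesis of Theorem 3 for every $\rho_0$.

There are therefore constants $K$ and $\tau_*$ with the following property. For every $M$ and all sufficiently small $\epsilon$, a complex water wave with $\sup|\eta(\cdot,0)|\le K\epsilon$ reaches $\sup|\eta|\ge M\epsilon$ before the time $\tau_*/\epsilon^2$.

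## 5. Conclusion

The formal reductions of [4] hold, with error estimates on the full modulation time scale, for the complex Klein-Gordon, KdV and deep water equations. All three nonlocal NLS equations are included. The water wave case differs from the other two: it is valid for analytic data, with a loss of radius bounded by (8), and it fails in Sobolev spaces.

The results have some limits. The KdV data are taken in the range of the Miura map. The radius $\rho_*$ is not claimed to be optimal, and the counterexample of Theorem 4 has $B=0$. Finite depth and the Davey-Stewartson reduction suggested in [4] are not treated.
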